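\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jet}{\mathbf{j}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAb}{\bar{\mathcal{A}}}
\newcommand{\cDb}{\bar{\mathcal{D}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Bh}{\hat{B}}
\newcommand{\ph}{\hat{p}}

\begin{document}
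\title[Krall-Laguerre algebras for arbitrary parameters]{Krall-Laguerre commutative algebras for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gr\"unbaum, Haine and Horozov proposed a description, in terms of a polynomial $\tau(n)$, of the algebra of differential operators diagonalized by the Krall-Laguerre polynomials. Iliev proved it for generic parameters. We determine the algebra for all admissible parameters and show that the proposed description is correct if and only if no two zeros of $\tau$ differ by $1$. When it fails, we bound the number of additional operators and the drop in the minimal order in terms of the number $k$ of Darboux steps alone, and we construct weights for which both are at least quadratic in $k$. The criterion also holds for all symmetric Sobolev-type modifications of the Laguerre weight at the origin.
\end{abstract}

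\maketitle

\tableofcontents

\section{Introduction}\label{se1}
Bochner \cite{Bo} showed that orthogonal polynomials are eigenfunctions of a second-order differential operator only in the classical cases, and H.~L.~Krall \cite{Kr} asked what happens in higher order. According to the recent classification of Castillo and Shapiro \cite{CS}, the nonclassical solutions of Krall's problem are Darboux transforms of Laguerre or Jacobi polynomials. The Krall-Laguerre polynomials were constructed by Gr\"unbaum, Haine and Horozov \cite{GHH}. After $k$ Darboux steps they are orthogonal on $[0,\infty)$ with respect to
\begin{equation}\label{1.1}
w(x)=\frac{1}{a!}x^{a}e^{-x}+\sum_{j=0}^{k-1}(-1)^ju_j\delta^{(j)}(x),\qquad a\in\Nset_0,\quad u_{k-1}\neq0.
\end{equation}
We put $\al=a+k$ and $\nabla h(n)=h(n)-h(n-1)$.

The differential operators having these polynomials as eigenfunctions form a commutative algebra $\cDb$, isomorphic to the algebra $\cAb\subset\Cset[n]$ of their eigenvalues. The Darboux steps also produce a Casorati determinant $\tau(n)$ of degree $k\al$. The examples in \cite{GHH} suggested that $\cAb$ coincides with
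$$\cA=\{h\in\Cset[n]:\ \tau(n-1)\text{ divides }\nabla h(n)\},$$
in which case the minimal order in $\cDb$ is $2k\al+2$. For $k=1$ an operator of this order had been found in \cite{KK}. Iliev \cite[Theorems 4.1 and 5.3]{I1} proved that $\cA\subset\cAb$, with equality when the parameters are \emph{generic}, meaning that $\tau(n)$ is prime to the value $\hat L_n(0)$ of the $n$th polynomial at the origin. He also gave nongeneric examples with $\al=k=2$ and $\cA\neq\cAb$.

Dur\'an and de la Iglesia \cite{DI} extended the inclusion $\cA\subset\cAb$ to discrete Laguerre-Sobolev forms, which bounds the minimal order from above. Dur\'an \cite{D} proved the analog of $\cA=\cAb$ for Krall-Charlier polynomials outside degenerate cases. Recently Castillo \cite[Corollary 6.6]{C} obtained a finite system which determines the full algebra of a given Darboux factorization, with no genericity assumption. The existence of a finite test for a given family is therefore not new. Our purpose is to find for which parameters the conjecture holds, what replaces it otherwise, and by how much it can fail. To our knowledge these questions have remained open.

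The answers depend on the \emph{strings} of zeros of $\tau(n-1)$, that is, on its maximal sets of zeros of the form $z+1,\dots,z+\ell$. We show that $\cAb$ is cut out by one explicit local condition for each string, and we give a closed formula for every operator in $\cDb$. It follows that, for all admissible parameters,
\begin{equation}\label{1.2}
\cA=\cAb\quad\Longleftrightarrow\quad \tau(n)\text{ and }\tau(n-1)\text{ are relatively prime}.
\end{equation}
Already for $k=3$ this condition is strictly weaker than genericity. Every $h\in\cAb$ satisfies $h(z+j)=h(z+\ell-j)$ along each string, and these equations describe $\cAb$ when the zeros have the least possible multiplicities. They are a discrete counterpart of the vanishing of odd derivatives at the poles of the potential in the work of Duistermaat and Gr\"unbaum \cite{DG}. We also obtain a formula for $\dim\cAb/\cA$ and the bounds
$$\sum_{\text{strings}}\left\lfloor\frac{\ell^2}{4}\right\rfloor\leq\dim\cAb/\cA\leq\binom{k+1}{3}.$$
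Finally, we prove that the minimal order $2d$ always satisfies
$$d\geq\max\left\{\al+k,\ k\al+1-2\binom{k+1}{3}\right\},$$
and that for all $\al\geq k$ there are real weights with $d\leq k\al+1-\lfloor k^2/4\rfloor$. We do not determine the largest possible drop in the order for $k\geq3$.

Sections \ref{se2} and \ref{se3} fix the notation and express $\tau$ through the Christoffel-Darboux kernel. Section \ref{se4} describes $\cAb$ and $\cDb$. Section \ref{se5} contains \eqref{1.2} and the results on $\cAb/\cA$, and Section \ref{se6} treats the minimal order. In Section \ref{se7} we settle the case $k=2$, give examples for $k=3$ and for Sobolev-type products, and carry \eqref{1.2} over to Jacobi weights modified at one endpoint, under one extra hypothesis.

\section{Laguerre polynomials}\label{se2}
Fix $a\in\Nset_0$ and $k\in\Nset$, write $\partial=d/dx$, and set
$$p_n(x)={}_1F_1(-n;a+1;x),\qquad \om(n)=\binom{n+a}{a}.$$
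Thus $\om(n)p_n$ is the Laguerre polynomial $L^a_n$, and $(p_n,p_m)=\delta_{nm}/\om(n)$ for the form $(f,g)=\frac1{a!}\int_0^\infty fg\,x^ae^{-x}dx$. We use the classical identities
\begin{align}
&Bp_n=np_n,\quad\text{where }B=-x\partial^2-(a+1-x)\partial,\label{2.1}\\
&xp_n=-(n+a+1)p_{n+1}+(2n+a+1)p_n-np_{n-1},\label{2.2}
\end{align}
and $\partial L^a_n=-\sum_{i<n}L^a_i$. Let $\fD$ be the algebra generated by $\partial$ and $B$. For polynomials $r,s$ we have
\begin{equation}\label{2.3}
s(n)\sum_{i=0}^{n-1}\om(i)r(i)p_i=-r(B)\,\partial\,s(B)\om(B)\,p_n.
\end{equation}
This use of $\partial$ as a summation operator comes from \cite[Lemma 4.4]{I1}; see also \cite{DI}.

Rows and columns are numbered from $0$. Let $\jet f\in\Cset^k$ be the column of the Taylor coefficients $f^{(i)}(0)/i!$, $0\leq i<k$, and let $N$ be the matrix with $\jet(xf)=N\jet f$. The vector $v(n)=\jet p_n$ has components
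$$v^{(i)}(n)=\frac{(-n)_i}{(a+1)_i\,i!}=c_in^i+\cdots,\qquad c_i=\frac{(-1)^i}{(a+1)_i\,i!}.$$
They form a basis of the polynomials of degree less than $k$, so the values of $v$ at $k$ distinct complex points are independent. Define a symmetric polynomial matrix $K(n)$ by
\begin{equation}\label{2.4}
K(0)=0,\qquad K(n+1)-K(n)=\om(n)v(n)v(n)^\top.
\end{equation}
Since the zeros of $\om$ are $-1,\dots,-a$, we have
\begin{equation}\label{2.5}
K(0)=K(-1)=\dots=K(-a)=0.
\end{equation}
Equation \eqref{2.2} and the relation $(n+1)\om(n+1)=(n+a+1)\om(n)$ give, by induction on $n$, the Christoffel-Darboux formula
\begin{equation}\label{2.6}
NK(n)-K(n)N^\top=n\,\om(n)\left[v(n-1)v(n)^\top-v(n)v(n-1)^\top\right].
\end{equation}

\section{Laguerre-type polynomials}\label{se3}
For a symmetric complex $k\times k$ matrix $U$ consider the bilinear form
\begin{equation}\label{3.1}
\langle f,g\rangle=(f,g)+(\jet f)^\top U\,\jet g.
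\end{equation}
The weight \eqref{1.1} corresponds to $U_{ij}=(i+j)!\,u_{i+j}$, where $u_j=0$ for $j\geq k$. We call this the \emph{Krall case}. In that case $U$ is invertible and $UN=N^\top U$. For any $U$ put
$$T(n)=I+K(n)U,\qquad \si(n)=\det T(n),\qquad G(n)=UT(n)^{-1}.$$
The matrix $G$ is symmetric because $T^\top GT=U+UKU$.

The identity $\det(I+XY)=\det(I+YX)$ shows that the Gram determinant of $p_0,\dots,p_{n-1}$ for \eqref{3.1} is $\si(n)$ times the one for $U=0$. Hence there are orthogonal polynomials with nonzero norms exactly when $\si(n)\neq0$ for all $n\in\Nset_0$. We call such $U$ \emph{admissible}, and we assume admissibility throughout.

Let $\Pi_n$ be the orthogonal projection, for \eqref{3.1}, onto the polynomials of degree less than $n$. The standard kernel formula for point masses (cf.~\cite{U}) reads
\begin{equation}\label{3.2}
\Pi_np_m=\sum_{i=0}^{n-1}\om(i)\left[v(i)^\top G(n)v(m)\right]p_i,\qquad m\geq n.
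\end{equation}
Indeed, both sides paired with $p_l$, $l<n$, give $v(l)^\top Uv(m)$, since $(I+UK)G=U$. The orthogonal polynomials are $\ph_n=p_n-\Pi_np_n$.

The columns of $T(n+1)-T(n)$ are multiples of $v(n)$. By Cramer's rule we may therefore define
\begin{equation}\label{3.3}
q(n)=\adj T(n)\,v(n)=\adj T(n+1)\,v(n),
\end{equation}
where $\adj$ denotes the adjugate. Let $\ga(n)$ be the greatest common divisor of the components of $q(n)$. Multiplying \eqref{3.3} by $T(n)$ or $T(n+1)$ and using $v^{(0)}=1$, we see that $\ga(n)$ divides $\si(n)$ and $\si(n+1)$. From \eqref{2.4} and the symmetry of $G$ we also get
\begin{equation}\label{3.4}
T(n)^{-1}-T(n+1)^{-1}=\frac{\om(n)\,q(n)q(n)^\top U}{\si(n)\si(n+1)}.
\end{equation}

In the Krall case let $\mu=(k-1)!\,u_{k-1}$, $\Delta_n=\diag(1,n,\dots,n^{k-1})$ and $\mathbf c=(c_i)$, and define $k\times k$ matrices by
$$C_{ij}=\frac{c_ic_j}{a!\,(a+i+j+1)},\qquad J_{ij}=\delta_{i+j,k-1}.$$
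The leading term of $K(n)_{ij}$ is $C_{ij}n^{a+i+j+1}$. Hence, as $n\to\infty$,
\begin{equation}\label{3.5}
\Delta_n^{-1}v(n)\to\mathbf c,\qquad n^{-\al}\Delta_n^{-1}K(n)U\Delta_n\to\mu CJ.
\end{equation}
The matrix $C$ is positive definite, being the Gram matrix of the monomials $c_ix^i$ for the weight $x^a/a!$ on $[0,1]$. In particular $\deg\si=k\al$.

We now compare this with the Darboux parameters $\be=(\be_0,\dots,\be_{k-1})$ of \cite[Section 3]{I1}. There one sets
\begin{equation}\label{3.6}
\psi^{(j)}_n=\sum_{l=0}^{j}\be_{j-l}\frac{(-1)^l}{(1-\al)_l}\binom{n+l}{l}+\frac{(-1)^j}{j!}\binom{n+\al+j}{\al+j},
\end{equation}
and, with $\Wr_n(g^{(0)},\dots,g^{(m)})=\det(g^{(i)}_{n-j})_{0\leq i,j\leq m}$,
$$\tau(n)=\Wr_n(\psi^{(0)},\dots,\psi^{(k-1)}),\qquad \hat L_n(x)=\Wr_n(\psi^{(0)},\dots,\psi^{(k-1)},L^{\al}(x)).$$
Suppose that $\tau(n)\neq0$ for all integers $n\geq-1$. By \cite[(3.14) and (3.19)]{I1}, the $\hat L_n$ are orthogonal for a weight of the form \eqref{1.1}, and the last coefficient in their monic three-term recurrence is $n(n+a)\tau(n)\tau(n-2)/\tau(n-1)^2$. In terms of Gram determinants the same coefficient is $n(n+a)\si(n+1)\si(n-1)/\si(n)^2$. For the rational function $r(n)=\si(n)/\tau(n-1)$ the ratio $r(n+1)/r(n)$ is therefore constant, so $r$ is constant and
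\begin{equation}\label{3.7}
\si(n)=\tau(n-1)/\tau(-1).
\end{equation}
Since $\deg\tau=k\al$, this also confirms that $u_{k-1}\neq0$. From now on we work with $\si$.

\section{The commutative algebras $\cAb$ and $\cDb$}\label{se4}
For a function $h$ on $\Nset_0$ let $\Bh_h$ be the linear map on $\Cset[x]$ with $\Bh_h\ph_n=h(n)\ph_n$. Let $\cAb$ be the set of $h$ for which $\Bh_h$ is a differential operator, and let $\cDb=\{\Bh_h:h\in\cAb\}$. Such an operator does not raise degrees, so its coefficient of $\partial^j$ is a polynomial of degree at most $j$. Comparing leading coefficients gives $\cAb\subset\Cset[n]$.

\begin{Definition}\label{de4.1}
A \emph{string} of length $\ell\geq1$ is a set $z+1,\dots,z+\ell$ of zeros of $\si$ such that $\si(z)\neq0$ and $\si(z+\ell+1)\neq0$.
\end{Definition}

Introduce the rational functions and the symmetric matrices
$$\eta_{ij}(n)=\frac{\delta_{ij}}{\om(n+i)}+v(n+i)^\top G(n)v(n+j),\qquad \Ga_m(n)=\bigl(\eta_{ij}(n)\bigr)_{0\leq i,j<m}.$$
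When a string of length $\ell$ is considered, $\Ga_m^{-1}$ and $\adj\Ga_m$ are padded with zeros, on the right and below, to size $\ell+1$.

\begin{Theorem}\label{th4.2}
Let $U$ be admissible and $h\in\Cset[n]$. For $n\in\Nset_0$ put
$$R(n)=\sum_{j=1}^{n}\nabla h(j)\,T(j)^{-1},\qquad f(n)=R(n)v(n).$$
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $h\in\cAb$.
\item[(b)] The components $f^{(r)}(n)$ of $f(n)$ are polynomials in $n$.
\item[(c)] For every string, $\sum_{j=1}^{\ell}\nabla h(n+j)\,\Ga_j(n)^{-1}$ has no pole at $n=z$.
\end{itemize}
In the Krall case they are also equivalent to:
\begin{itemize}
\item[(d)] For every string, $\sum_{j=1}^{\ell}\nabla h(n+j)\,T(n+j)^{-1}$ has no pole at $n=z$.
\end{itemize}
If they hold, then $\Bh_h$ belongs to $\fD$, has order $2\deg h$, and equals
\begin{equation}\label{4.1}
\Bh_h=h(B)+\sum_{r,s=0}^{k-1}U_{rs}\left[v^{(r)}(B)\,\partial\,f^{(s)}(B)-f^{(r)}(B)\,\partial\,v^{(s)}(B)\right]\om(B).
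\end{equation}
\end{Theorem}

The proof rests on three lemmas.

\begin{Lemma}\label{le4.3}
Let $h\in\Cset[n]$, and let $R(n)$ be any matrix function satisfying $\nabla R=\nabla h\,T^{-1}$ for all large integers $n$. If $Rv$ is a polynomial, so is $X=RT$. If $Rv=0$, then $h$ is constant.
\end{Lemma}
\begin{proof}
By \eqref{2.4},
$$X(n+1)-X(n)=\nabla h(n+1)I+\om(n)R(n)v(n)v(n)^\top U,$$
which proves the first claim. If $Rv=0$, then $X=h(n)I+X_0$ with $X_0$ constant, and $Xq=\si Rv=0$. Thus $-h(n)$ is an eigenvalue of $X_0$ for all large $n$, and $h$ is constant.
\end{proof}

Now fix a string. Let $\cO$ be the ring of rational functions of $n$ with no pole at $z$. A matrix over $\cO$ is called \emph{regular}, and $\equiv$ denotes equality modulo regular matrices. We abbreviate $v_j=v(n+j)$, and similarly $T_j$, $G_j$, $\si_j$, $\om_j$, $h_j$. Put
$$V=[v_0,\dots,v_\ell],\quad \Omega=\diag(\om_0,\dots,\om_\ell),\quad \Ga=\Ga_{\ell+1}=\Omega^{-1}+V^\top G_0V.$$
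Since $T_j=T_0+\sum_{i<j}\om_iv_iv_i^\top U$, the Woodbury formula and its determinant version give, for $1\leq j\leq\ell+1$,
\begin{equation}\label{4.2}
T_j^{-1}=T_0^{-1}-T_0^{-1}V\Ga_j^{-1}V^\top G_0,\qquad \det\Ga_j=\frac{\si_j}{\si_0\,\om_0\cdots\om_{j-1}}.
\end{equation}
The functions $\om_0,\dots,\om_\ell$ are units of $\cO$. Indeed, by \eqref{2.5}, $\om(z+j)=0$ would give $\si(z+j)=\si(z+j+1)=1$, whereas one of these two points lies in the string. Hence $T_0$, $\Omega$ and $\Ga$ are invertible over $\cO$.

\begin{Lemma}\label{le4.4}
For rational functions $g_1,\dots,g_\ell$ put $\Sigma=\sum_{j=1}^{\ell}g_j\Ga_j^{-1}$ and $S_i=\sum_{j=1}^{i}g_jT_j^{-1}$, $0\leq i\leq\ell$.
\begin{itemize}
\item[(i)] The matrix $\Sigma\Ga$ is upper triangular, and its $i$th diagonal entry is $\sum_{j>i}g_j$.
\item[(ii)] Suppose that all $g_j\in\cO$. Then $\Sigma$ is regular if and only if all the vectors $S_iv_i$ are regular. In that case $S_\ell$ is regular.
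\end{itemize}
\end{Lemma}
\begin{proof}
Part (i) follows from $\Ga_j^{-1}\Ga=\left[\begin{smallmatrix}I_j&*\\0&0\end{smallmatrix}\right]$.

Let $e_0,\dots,e_\ell$ be the standard basis. We have $V^\top G_0v_i=\Ga e_i-e_i/\om_i$. Moreover $\Ga_j^{-1}e_i=0$ for $j\leq i$, and $\Ga_j^{-1}\Ga e_i=e_i$ for $j>i$. Therefore \eqref{4.2} yields
\begin{equation}\label{4.3}
S_iv_i\equiv-T_0^{-1}V\Sigma\Ga e_i,\qquad S_\ell\equiv-T_0^{-1}V\Sigma V^\top G_0.
\end{equation}
If $\Sigma$ is regular, so are $S_iv_i$ and $S_\ell$. Conversely, if all $S_iv_i$ are regular, then $V\Sigma\Ga$ is regular, and so $\Ga\Sigma\Ga\equiv\Omega^{-1}\Sigma\Ga$. By (i), the entries of $\Ga\Sigma\Ga$ on and below the diagonal are regular. This matrix is symmetric, so it is regular, and hence so is $\Sigma$.
\end{proof}

\begin{Lemma}\label{le4.5}
In the Krall case $\eta_{ij}(z)=0$ for $i+j<\ell$, and $\eta_{ij}(z)\neq0$ for $i+j=\ell$. Moreover $\ell\leq k$.
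\end{Lemma}
\begin{proof}
We have $G^{-1}=U^{-1}+K$ and $NU^{-1}=U^{-1}N^\top$. Thus \eqref{2.6} gives
$$G_0N-N^\top G_0=n\,\om_0\,G_0\bigl(v_{-1}v_0^\top-v_0v_{-1}^\top\bigr)G_0.$$
Multiply by $v_i^\top$ on the left and by $v_j$ on the right, and expand $Nv_i$ and $Nv_j$ by \eqref{2.2}. Put $\xi_j=n+j+a+1$, $s_i=n\,v_i^\top G_0v_{-1}$ and
$$E_{ij}=-\xi_j\eta_{i,j+1}+(2n+2j+a+1)\eta_{ij}-(n+j)\eta_{i,j-1},\qquad \eta_{i,-1}:=0.$$
The Kronecker terms in $E_{ij}$ are symmetric in $i,j$, because $\xi_j\om_j=(n+j+1)\om_{j+1}$. Apart from them, $E_{ij}$ equals $v_i^\top G_0Nv_j+\delta_{j0}s_i$. We obtain
$$E_{ij}-E_{ji}=\om_0\,(s_i\eta_{0j}-s_j\eta_{0i}),\qquad i,j\geq0.$$

Let $0\leq r\leq\ell$ and suppose that $\eta_{ij}(z)=0$ for $i+j<r$. At $n=z$ the last identity gives
\begin{equation}\label{4.4}
\xi_j\,\eta_{i,j+1}=\xi_i\,\eta_{i+1,j},\qquad i+j=r-1.
\end{equation}
For $j<\ell$ we have $\xi_j(z)\neq0$, since $\si(z+j+1)=0$ and $\si(-a)=1$. So the numbers $\eta_{ij}(z)$ with $i+j=r$ are either all zero or all nonzero. Their product is $\pm\det\Ga_{r+1}(z)$, which by \eqref{4.2} vanishes for $r<\ell$ and not for $r=\ell$. The first assertion follows by induction on $r$.

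The polynomial $m\mapsto v(z)^\top G(z)v(z+m)$ has degree less than $k$. It vanishes at $m=1,\dots,\ell-1$ and not at $m=\ell$. Hence $\ell\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4.2}]
We have $\Bh_h=\sum_nh(n)(\Pi_{n+1}-\Pi_n)$. Summation by parts gives
$$\Bh_hp_m=h(m)p_m-\sum_{n=1}^m\nabla h(n)\,\Pi_np_m.$$
By \eqref{3.2}, $\jet\Pi_np_m=K(n)G(n)v(m)=(I-T(n)^{-1})v(m)$. Therefore
\begin{equation}\label{4.5}
\jet\Bh_hp_m=h(0)v(m)+f(m).
\end{equation}
Also $\sum_{n=i+1}^m\nabla h(n)G(n)=UR(m)-UR(i)$, and $UR(i)$ is symmetric. Hence \eqref{3.2} gives
\begin{equation}\label{4.6}
\Bh_hp_m=h(m)p_m-\sum_{i=0}^{m-1}\om(i)\left[v(i)^\top Uf(m)-f(i)^\top Uv(m)\right]p_i.
\end{equation}
Each Taylor coefficient of $p_m$ is a polynomial in $m$, so \eqref{4.5} shows that (a) implies (b). Conversely, if (b) holds, then \eqref{4.6} and \eqref{2.3} give \eqref{4.1} and thus (a).

For each string we now use Lemma \ref{le4.4} with $g_j=\nabla h(n+j)$. Assume (b). By Lemma \ref{le4.3}, $R=XT^{-1}$ with $X$ polynomial. So $R$ is a rational function with no pole at $z$. Then $S_iv_i=f(n+i)-R(n)v_i$ is regular, and (c) follows.

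Assume (c). For each string let $P_i(n)$ be the principal part of $S_i$ at $z$. Then $P_0=P_\ell=0$, and $P_iv_i$ is a polynomial. Put
$$W(n)=\sum_{\text{strings}}\ \sum_{i=1}^{\ell}P_i(n-i).$$
The vector $Wv$ is a polynomial, and $W$ has no poles in $\Nset_0$. The matrix $\nabla W(n)=\sum\sum_{i=1}^{\ell}(P_i-P_{i-1})(n-i)$ is the sum of all principal parts of $\nabla h\,T^{-1}$. Hence $R-W$ is a polynomial, and (b) follows.

By Lemma \ref{le4.4}, (c) implies (d). In the Krall case $G_0$ is invertible over $\cO$. The matrix $[v_0,\dots,v_{\ell-1}]$ has a left inverse over $\cO$, because $\ell\leq k$. The last row and column of $\Sigma$ vanish, so the second congruence in \eqref{4.3} shows that (d) implies (c).

For the order we argue as in \cite[Remark 4.6]{I1}. By \eqref{3.2} and \eqref{2.3} there is a nonzero $\tilde B\in\fD$ with $\tilde Bp_n=\si(n)\ph_n$. Then $\Bh_h\tilde B=\tilde Bh(B)$, so $\Bh_h$ and $h(B)$ have the same order.
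\end{proof}

\section{The quotient $\cAb/\cA$}\label{se5}
Let $\cA$ be the algebra of polynomials $h$ such that $\si$ divides $\nabla h$. It has codimension $\deg\si$ in $\Cset[n]$. Its elements satisfy condition (b), which recovers the known inclusion $\cA\subset\cAb$.

For a string put
$$A_j=\si_j\Ga_j^{-1}=\si_0\,\om_0\cdots\om_{j-1}\adj\Ga_j,\qquad 1\leq j\leq\ell.$$
These matrices are regular, and by Lemma \ref{le4.4}(i) they are independent over $\Cset(n)$. Regard them as vectors. The \emph{defect} of the string is the order of vanishing of $A_1\wedge\dots\wedge A_\ell$ at $n=z$.

\begin{Theorem}\label{th5.1}
For every admissible $U$, the dimension of $\cAb/\cA$ is the sum of the defects of the strings. We have $\cA=\cAb$ if and only if $\si(n)$ and $\si(n+1)$ are relatively prime.
\end{Theorem}
\begin{proof}
To $h$ and a string associate the functions $\phi_j=\nabla h(n+j)/\si_j$. By the Chinese remainder theorem, this identifies $\Cset[n]/\cA$ with the direct sum, over all strings, of the spaces $\bigoplus_{j=1}^{\ell}\si_j^{-1}\cO/\cO$. Condition (c) says that $\sum_j\phi_jA_j$ is regular. By Lemma \ref{le4.4}(i), any rational functions $\phi_j$ with this property automatically lie in $\si_j^{-1}\cO$. The Smith normal form over $\cO$ of the matrix with columns $A_j$ shows that the solutions, modulo $\cO^\ell$, form a space whose dimension is the defect. This proves the first assertion.

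A string of length $1$ has defect $0$, because $A_1(z)\neq0$. If $\ell\geq2$, then $\det\Ga_1(z)=\det\Ga_2(z)=0$. As $\Ga_2$ is symmetric, this gives $\eta_{00}(z)=\eta_{01}(z)=0$. Hence
$$A_2(z)=\kappa A_1(z),\qquad \kappa=\om(z+1)\eta_{11}(z).$$
Consequently the polynomial $h$ defined by
\begin{equation}\label{5.1}
\nabla h(n)=\si(n)\left(\frac{1}{n-z-2}-\frac{\kappa}{n-z-1}\right),\qquad h(0)=0,
\end{equation}
satisfies (c) and does not belong to $\cA$.
\end{proof}

In view of \eqref{3.7}, this proves \eqref{1.2}. For the weights \eqref{1.1} we can say considerably more.

\begin{Theorem}\label{th5.2}
In the Krall case the following statements hold.
\begin{itemize}
\item[(i)] The zero $z+j$ in a string has multiplicity at least $r_j=\min(j,\ell+1-j)$. Condition {\rm(c)} for this string implies
\begin{equation}\label{5.2}
h(z+j)=h(z+\ell-j),\qquad 0\leq j\leq\ell.
\end{equation}
If all the multiplicities equal $r_j$, it is equivalent to \eqref{5.2}.
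\item[(ii)] The largest ideal of $\Cset[n]$ contained in $\cAb$ is generated by $\si(n)\si(n+1)/\ga(n)^2$.
\item[(iii)] We have
$$\sum_{\text{\rm strings}}\left\lfloor\frac{\ell^2}{4}\right\rfloor\leq\dim\cAb/\cA\leq\deg\ga\leq\binom{k+1}{3}.$$
The middle inequality is an equality if and only if $\cAb$ is Gorenstein.
\end{itemize}
\end{Theorem}

We first prove the last inequality, which makes the bounds independent of $\al$.

\begin{Lemma}\label{le5.3}
In the Krall case $\deg\ga\leq\binom{k+1}{3}$.
\end{Lemma}
\begin{proof}
Put $M=K(n)U$, $M_+=K(n+1)U$ and
$$F(n)=\det\left[v,Mv,\dots,M^{k-1}v\right].$$
We claim that $F\neq0$ and $\deg F=(\al+1)\binom k2$. By \eqref{3.5} it suffices to show that $\mathbf c$ is a cyclic vector for $CJ$. If it is not, then $(CJ)^\top$ has an eigenvector $y$ with $\mathbf c^\top y=0$. Thus $Cy=\theta Jy$. The number $\theta$ is real, since $\bar y^\top Cy>0$ and $\bar y^\top Jy$ is real. The matrix $D=\diag\bigl(i+\frac{a+1}2\bigr)_{0\leq i<k}$ satisfies $DC+CD=\mathbf c\mathbf c^\top/a!$ and $DJ+JD=\al J$. Therefore
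$$0=\bar y^\top(DC+CD)y=\theta\,\bar y^\top(DJ+JD)y=\al\,\bar y^\top Cy>0.$$
This contradiction proves the claim.

Next consider the polynomial multivectors
$$w_0=q/\ga,\qquad w_r=w_0\wedge v\wedge Mv\wedge\dots\wedge M^{r-1}v\quad(1\leq r<k).$$
By the Cayley-Hamilton theorem, $\adj T$ equals $(-M)^{k-1}$ plus a combination of lower powers of $M$. Hence $F=\pm\ga\,w_{k-1}$. We have $Mw_0=-w_0+(\si/\ga)v$, and the image of $M_+-M$ is spanned by $v$. It follows that
\begin{equation}\label{5.3}
w_r=v\wedge(\Lambda^rM)w_{r-1}=v\wedge(\Lambda^rM_+)w_{r-1}.
\end{equation}

By \eqref{2.4} and \eqref{2.5}, the matrices $K(j)$ and $K(-a-j)$ have rank at most $j$ for $j\in\Nset_0$. At a point where a polynomial matrix has rank at most $j$, its $r\times r$ minors vanish to order at least $r-j$. Thus, for $0\leq j<r$, the matrix $\Lambda^rM$ vanishes to order at least $r-j$ at $n=j$, and so does $\Lambda^rM_+$ at $n=-a-1-j$. In addition, $\Lambda^rM$ vanishes to order at least $r$ at $n=-1,\dots,-a$. These orders add up to $r(a+r+1)$.

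By \eqref{5.3}, the polynomial $w_{k-1}$ therefore has at least
$$\sum_{r=1}^{k-1}r(a+r+1)=a\binom k2+2\binom{k+1}3$$
zeros, counted with multiplicity. Since $\deg F=a\binom k2+3\binom{k+1}3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.2}]
Fix a string and put $t=n-z$. By Lemma \ref{le4.5}, the first $r_j$ rows and columns of $\Ga_j$ are divisible by $t$. Hence $t^{r_j}$ divides $\si_j$, and $t^{r_j-1}$ divides $A_j$. For $j\leq\ell/2$ we can write
$$\Ga_j=tP,\qquad \Ga_{\ell+1-j}=\begin{bmatrix}tP&tQ\\ tQ^\top&Z\end{bmatrix}$$
with $P,Q,Z$ regular. A cofactor of the second matrix is divisible by $t^j$ unless the deleted row and column are both among the first $j$. Computing the remaining cofactors we find
$$\adj\Ga_{\ell+1-j}=\det Z\cdot\adj\Ga_j+O(t^j).$$
Each of these $\lfloor\ell/2\rfloor$ pairs thus contributes an extra factor $t$ to $A_1\wedge\dots\wedge A_\ell$. As $\sum_jr_j=\lfloor(\ell+1)^2/4\rfloor$, the defect is at least
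\begin{equation}\label{5.4}
\sum_{j=1}^{\ell}(r_j-1)+\left\lfloor\frac\ell2\right\rfloor=\sum_{j=1}^{\ell}r_j-\left\lceil\frac\ell2\right\rceil=\left\lfloor\frac{\ell^2}4\right\rfloor.
\end{equation}
With Theorem \ref{th5.1} this gives the first inequality in (iii).

Suppose that (c) holds for the string. By Lemma \ref{le4.4}(i), the regular matrix $\Sigma\Ga$ is upper triangular with diagonal entries $h_\ell-h_j$. By Lemma \ref{le4.5}, the $(\ell-j,j)$ entry of $\Ga\Sigma\Ga$ at $n=z$ is
$$\eta_{\ell-j,j}(z)\bigl(h(z+\ell)-h(z+j)\bigr),\qquad \eta_{\ell-j,j}(z)\neq0.$$
The symmetry of $\Ga\Sigma\Ga$ now gives \eqref{5.2}. If the multiplicities are $r_j$, then by \eqref{5.4} and the proof of Theorem \ref{th5.1} the string imposes at most $\lceil\ell/2\rceil$ independent linear conditions on $h$. They imply the $\lceil\ell/2\rceil$ independent conditions \eqref{5.2}, so the two systems are equivalent. This proves (i).

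The sum in condition (d) is congruent to $\sum_{j=0}^{\ell}h_j(T_j^{-1}-T_{j+1}^{-1})$. We can isolate any one term by multiplying $h$ by a polynomial which equals $1$ at $z+j$ and vanishes to high order at the other points $z+i$. Hence $h\,\Cset[n]\subset\cAb$ if and only if $h(n)\bigl(T(n)^{-1}-T(n+1)^{-1}\bigr)$ is a polynomial. Now (ii) follows from \eqref{3.4}, because $U$ is invertible and $\om(n)$ is prime to $\si(n)\si(n+1)$.

Finally we use a classical fact on singular curves \cite[Chapter IV, no.~11]{S}. If a subalgebra of $\Cset[n]$ has finite codimension $\delta$, then the largest ideal of $\Cset[n]$ contained in it has codimension at most $2\delta$, with equality exactly when the subalgebra is Gorenstein. By (ii) this reads
$$2(k\al-\deg\ga)\leq2(k\al-\dim\cAb/\cA).$$
Together with Lemma \ref{le5.3}, this completes the proof of (iii).
\end{proof}

\section{The operator of minimal order}\label{se6}
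In this section we consider the Krall case. Let $d$ be the least positive degree of a polynomial in $\cAb$, so that $2d$ is the least positive order in $\cDb$.

\begin{Theorem}\label{th6.1}
For every admissible weight \eqref{1.1},
\begin{equation}\label{6.1}
\max\left\{\al+k,\ k\al+1-2\binom{k+1}3\right\}\leq d\leq k\al+1-\dim\cAb/\cA.
\end{equation}
For all $\al\geq k$ there are real admissible weights with a string of length $k$. For these weights $\dim\cAb/\cA\geq\lfloor k^2/4\rfloor$ and $d\leq k\al+1-\lfloor k^2/4\rfloor$.
\end{Theorem}

The next lemma is a vector form of the divisibility argument in the proof of \cite[Theorem 5.3]{I1}.

\begin{Lemma}\label{le6.2}
If $h\in\cAb$, then $\si(n)$ divides $\ga(n)\ga(n-1)\nabla h(n)$.
\end{Lemma}
\begin{proof}
By Theorem \ref{th4.2} and Lemma \ref{le4.3}, $f=Rv$ and $X=RT$ are polynomials. By \eqref{3.3},
$$X(n)q(n)=\si(n)f(n),\qquad \bigl(X(n)-\nabla h(n)I\bigr)q(n-1)=\si(n)f(n-1).$$
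Both $q(n)$ and $q(n-1)$ are images of polynomial vectors under $\adj T(n)$, whose $2\times2$ minors are divisible by $\si(n)$. So $\si(n)$ divides $q(n-1)q(n)^\top-q(n)q(n-1)^\top$. Multiplying on the left by $X(n)$, we find that it divides $\nabla h(n)\,q(n-1)q(n)^\top$.
\end{proof}

\begin{Lemma}\label{le6.3}
Let $\zeta$ be transcendental. The equations $\psi^{(j)}_\zeta=0$, $0\leq j<k$, determine admissible parameters $\be_j\in\mathbb Q[\zeta]$ for which $\si$ has a string of length $k$.
\end{Lemma}
\begin{proof}
By \eqref{3.6} the equations are triangular. They give $\be_0=-\binom{\zeta+\al}{\al}$ and $\deg_\zeta\be_j\leq\al+j$. Fix an integer $n$. By the Cauchy-Binet formula, $\tau(n)$ is a combination with rational coefficients of the minors, including the empty one, of the triangular matrix $(\be_{j-l})_{0\leq j,l<k}$. The full minor $\be_0^k$ has degree $k\al$ in $\zeta$. Its coefficient is a Casorati determinant of polynomials of degrees $0,\dots,k-1$, hence nonzero. A minor of size $k-r$ with $r\geq1$ has degree at most $(k-r)\al+r(k-r)<k\al$. Thus $\tau(n)\neq0$, and the parameters are admissible.

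The determinant $\tau(n)$ vanishes at $n=\zeta,\dots,\zeta+k-1$. By \eqref{3.7} and Lemma \ref{le4.5}, these zeros give a string of length exactly $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th6.1}]
The algebra $\cAb$ has codimension $\delta=k\al-\dim\cAb/\cA$. It therefore contains a nonzero combination of $n,n^2,\dots,n^{\delta+1}$, which gives the upper bound. The last assertions follow from Lemma \ref{le6.3} with real $\zeta$ and from Theorem \ref{th5.2}.

Let $h\in\cAb$ have degree $d$. Lemmas \ref{le6.2} and \ref{le5.3} give $d-1\geq k\al-2\binom{k+1}3$. It remains to show that $d\geq\al+k$.

Up to diagonal factors $C$ is a Cauchy matrix, so all entries of $C^{-1}$ are nonzero. By \eqref{3.5}, the $(i,j)$ entry of $\nabla R=\nabla h\,T^{-1}$ is asymptotic to a nonzero multiple of $n^{d-1-\al+i-j}$. The matrix $R$ is rational by Lemma \ref{le4.3}, so the expansion of $\nabla R$ at infinity has no term in $1/n$. Hence $d-\al\neq j-i$ for all $0\leq i,j<k$, that is, $|d-\al|\geq k$.

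Suppose that $d\leq\al-k$. Then $R$ has a limit $R_\infty$ at infinity, and the $(i,j)$ entry of $R-R_\infty$ is $O(n^{d-\al+i-j})$. The polynomial vector $(R-R_\infty)v$ is then $O(1/n)$, so it is zero. By Lemma \ref{le4.3}, $h$ is constant, which is a contradiction.
\end{proof}

\begin{Remark}\label{re6.4}
For $k=1$ all strings have length $1$, and we recover the equality $\cA=\cAb$ of \cite[Section 6.1]{I1}. For every pair $\al\geq k\geq2$, Theorem \ref{th6.1} provides weights with $\cA\neq\cAb$.
\end{Remark}

\section{Explicit examples}\label{se7}

\subsection{Two Darboux steps}
Let $k=2$ and $\al\geq2$ in the Krall case. Theorem \ref{th5.2} gives $\dim\cAb/\cA\leq1$, so at most one string has length $2$. If there is none, then $\cAb=\cA$ and the minimal order is $4\al+2$.

Suppose that $z+1,z+2$ is a string. The linear function $m\mapsto v(z)^\top G(z)v(z+m)$ takes the values $-1/\om(z)$ and $0$ at $m=0$ and $m=1$. Hence $\eta_{02}(z)=1/\om(z)$. By \eqref{4.4}, $(z+a+2)\eta_{02}(z)=(z+a+1)\eta_{11}(z)$, so that $\kappa=(z+\al)/(z+1)$. From \eqref{5.1} we get
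$$\cAb=\cA\oplus\Cset h,\qquad \nabla h(n)=\tau(n-1)\left(\frac{z+\al}{n-z-1}-\frac{z+1}{n-z-2}\right).$$
Since $\al\neq1$, we have $\deg h=2\al$, and the minimal order is exactly $4\al$.

For instance, take $w=e^{-x}+3\delta+\delta'$, which corresponds to $\al=2$ and $\be=(-1,-2)$. Then $-12\si(n)=(n+1)(n+2)(n^2-3n-6)$ and $z=-3$. The polynomial $\nabla h$ is proportional to $(n+3)(n^2-3n-6)$, in agreement with the quartic eigenvalue in \cite[Section 6.2]{I1}.

\subsection{Three Darboux steps}
Let $k=3$. We construct parameters which are not generic in the sense of \cite{I1}, but for which $\cA=\cAb$. Take $\be_0,\be_1$ from Lemma \ref{le6.3} and leave $\be_2$ free. For each integer $n$, $\tau(n)$ is an affine function of $\be_2$, and it is nonzero at the value of $\be_2$ given by that lemma. So all but countably many $\be_2$ are admissible.

The operator $g_n\mapsto-(n+1)g_{n+1}+(2n+\al+1)g_n-(n+\al)g_{n-1}$ annihilates $\psi^{(0)}_n$ and $L^\al_n(0)=\binom{n+\al}\al$, and it maps $\psi^{(j)}_n$ to $\psi^{(j-1)}_n$ \cite[Section 3]{I1}. Since $\psi^{(0)}_\zeta=\psi^{(1)}_\zeta=0$, the values of all four functions at $\zeta-1,\zeta,\zeta+1$ satisfy the same nontrivial linear relation. Hence $\tau(\zeta+1)=\hat L_{\zeta+1}(0)=0$, and the parameters are never generic.

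On the other hand, $\tau=\be_2P+Q$ with $\deg Q=3\al$ and
$$P(n)=\Wr_n(\psi^{(0)},\psi^{(1)},1)=\pm\frac1{\al-1}\binom{n+\al-2}{\al-2}\psi^{(0)}_{n-1}.$$
By \eqref{2.5} and \eqref{3.7}, $\tau$ does not vanish at the zeros of the binomial coefficient. So $\gcd(P,Q)$ divides $\psi^{(0)}_{n-1}$. This polynomial has no two zeros differing by $1$, because $\nabla\psi^{(0)}_n=0$ forces $\psi^{(0)}_n=\be_0\neq0$. The factor $\tau/\gcd(P,Q)$ is irreducible in $\Cset[n,\be_2]$ and depends on both variables. Therefore $\tau(n)$ and $\tau(n-1)$ are relatively prime in $\Cset[n,\be_2]$, and they remain so in $\Cset[n]$ for all but finitely many $\be_2$. By Theorem \ref{th5.1}, $\cA=\cAb$ for all but countably many $\be_2$.

\subsection{Sobolev-type orthogonality}
The order can drop sharply even for a positive definite inner product. Take $a=0$ and
$$U=-K(-k)^{-1}=\Bigl(\sum_{i=1}^{k}v(-i)v(-i)^\top\Bigr)^{-1}.$$
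This matrix is positive definite, hence admissible. For $k=2$ it is $\left[\begin{smallmatrix}5&-3\\-3&2\end{smallmatrix}\right]$.

For $|j|<k$ the matrix $T(n)=(K(n)-K(-k))U$ has corank $k-|j|$ at $n=-k+j$. These coranks add up to $k^2$, while $\deg\si\leq k^2$ because $\deg K(n)_{ij}=i+j+1$. So $\si$ has no other zeros, and their multiplicities equal the coranks. Consequently $T^{-1}$ has only simple poles, and $(n+1)_{2k-1}T(n)^{-1}$ is a polynomial. By condition (b), $(n+1)_{2k}\in\cAb$. Thus $\cDb$ contains an operator of order $4k$, whereas the nonconstant operators coming from $\cA$, which are those constructed in \cite{DI}, have order at least $2k^2+2$.

\subsection{Jacobi-type weights}
Let $a\in\Nset_0$, $b>-1$, $c=a+b+1$ and $\la=n(n+c)$. Replace the Laguerre data by $(f,g)=\int_0^1fg\,x^a(1-x)^bdx$ and
$$p_n={}_2F_1(-n,n+c;a+1;x),\qquad \om(n)=\frac{(2n+c)(n+1)_a(n+b+1)_a}{(a!)^2}.$$
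Again $(p_n,p_m)=\delta_{nm}/\om(n)$, and the Jacobi operator $B$ satisfies $Bp_n=\la p_n$. The Taylor coefficients of $p_n$ and the quotient $\om(n)/(2n+c)$ are polynomials in $\la$. Define $v,K,T,\si,\Ga_j$ and $\cAb$ as before, and let $\cA$ consist of the $h\in\Cset[\la]$ for which $\si$ divides $\nabla h$. For Krall-Jacobi weights modified at one endpoint, the inclusion $\cA\subset\cAb$ goes back to \cite{I2}.

\begin{Theorem}\label{th7.1}
Let $U$ be admissible and $\si(-c/2)\neq0$. Then $\cAb$ consists of the $h\in\Cset[\la]$ which satisfy condition {\rm(c)} of Theorem \ref{th4.2}. Moreover, $\cA=\cAb$ if and only if $\si(n)$ and $\si(n+1)$ are relatively prime.
\end{Theorem}
\begin{proof}
Write $g^*(n)=g(-c-n)$, so that $v^*=v$ and $\om^*=-\om$. By \eqref{2.4}, $K(1-c-n)-K(n)$ is constant, and it vanishes at $n=(1-c)/2$. Thus $T(1-c-n)=T(n)$. This symmetry, \eqref{2.5} and the hypothesis show that $\si(n)\si(n+1)\neq0$ at every zero of $\om$. Hence $\om_0,\dots,\om_\ell$ are units for every string. No other special property of the polynomials $\om$ and $v$ was used to prove Lemmas \ref{le4.3} and \ref{le4.4}, formulas \eqref{4.5} and \eqref{4.6}, the equivalence of (b) and (c), or the fact that \eqref{5.1} satisfies (c). All of these remain valid.

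If $h$ satisfies (b), then $R$ is rational and $\nabla R^*=\nabla h^*\,T^{-1}$. Moreover $R^*v=f^*$ is a polynomial, so $h^*$ also satisfies (b). If $h\in\cAb$, then \eqref{4.5} gives (b) and $f^*=f$. By Lemma \ref{le4.3} applied to $R-R^*$, the difference $h-h^*$ is constant, hence zero. So $h\in\Cset[\la]$.

For the converse put $Y=\frac c2-(1-x)\partial$. Integration by parts gives $(Yp_m,p_i)+(p_m,Yp_i)=\nu(p_mp_i)$, where $\nu(g)=a\int_0^1g\,x^{a-1}(1-x)^bdx$ if $a>0$, and $\nu(g)=g(0)$ if $a=0$. For $i\leq m$ we have $\nu(p_mp_i)=\nu(p_m)$, by orthogonality and $p_i(0)=1$. Since $Y$ is triangular with diagonal entries $m+c/2$, we obtain
\begin{equation}\label{7.1}
\sum_{i=0}^{m-1}\om(i)p_i+\frac12\om(m)p_m=\frac{\om(m)}{2m+c}\,Yp_m.
\end{equation}
Let $h\in\Cset[\la]$ satisfy (b). Then $R-R^*$ is constant, hence zero, so $f$ is a polynomial in $\la$. The bracket in \eqref{4.6} vanishes for $i=m$, and we may add half of that term to the sum. Then \eqref{7.1} expresses $\Bh_h$ as a noncommutative polynomial in $B$ and $Y$, so $h\in\cAb$. This proves the first assertion.

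If all strings have length $1$, then (c) says that $\si$ divides $\nabla h$, and $\cA=\cAb$. Otherwise take $h$ from \eqref{5.1}; then $h+h^*\in\cAb$. The function $\nabla h^*/\si$ has residue $1$ at $-1-c-z$, residue $-\kappa$ at $-c-z$, and no other poles. We have $-c-z\neq z+2$, because $\si(z+1)=0\neq\si(-c/2)$. So $\nabla(h+h^*)/\si$ has residue $1$ or $2$ at $z+2$, and $h+h^*\notin\cA$.
\end{proof}

\end{document}
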